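\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Finite surgeries on Montesinos knots via plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ichihara and Jong that lists the cyclic and finite surgeries on hyperbolic Montesinos knots. One plumbed Seifert surface identifies the knot and locates the slope up to distance one. The Alexander polynomial then decides among the remaining slopes.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with meridian $\mu$ and longitude $\lambda$. \textit{Dehn surgery} of slope $a/b\in\mathbb Q$ fills the exterior of $K$ with a solid torus in which $a\mu+b\lambda$ bounds a disk. We write $K(a/b)$ for the result, and call the surgery \textit{cyclic} or \textit{finite} when $\pi_1(K(a/b))$ is so. The trivial slope $1/0$ is not counted.

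Such surgeries are rare on hyperbolic knots. A cyclic slope is an integer by Culler, Gordon, Luecke and Shalen \cite{CGLS}, and a finite slope has denominator at most two by Boyer and Zhang \cite[Theorem 1.1]{BZ}.

A \textit{Montesinos knot} $M(e;r_1,\dots,r_n)$ of \textit{length} $n$ is the numerator closure of a sum of rational tangles with fractions $e\in\Z$ and $r_i=\beta_i/\alpha_i$, where $\alpha_i\ge2$. The closure of the sum of the tangles $1/c_1,\dots,1/c_n$ is the \textit{pretzel link} $P(c_1,\dots,c_n)$. In our convention, the tangle $1/c$ is formed by the sides of a vertical band with $c$ right-handed half twists.

Fintushel and Stern \cite{FS} and Bleiler and Hodgson \cite{BH} found five finite surgeries on hyperbolic pretzel knots. Our purpose is to give a simpler proof that Montesinos knots have no others.

\begin{theorem}[Ichihara--Jong \cite{IJ}]\label{main}
Suppose that $r\in\mathbb Q$ is a cyclic or finite slope of a hyperbolic Montesinos knot $K$. After possibly mirroring $K$ and changing the sign of $r$, one of the following holds.
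\begin{enumerate}
\item The surgery is cyclic, $K=P(-2,3,7)$ and $r\in\{18,19\}$.
\item The surgery is not cyclic, and either $K=P(-2,3,7)$ and $r=17$, or $K=P(-2,3,9)$ and $r\in\{22,23\}$.
\end{enumerate}
\end{theorem}

The proof in \cite{IJ} starts from Delman's laminations \cite{Delman} and Mattman's work on pretzel knots \cite{Mat1,Mat2}, and removes the remaining families by Heegaard Floer homology. The shortest later route that we know has two steps. The first is Baker and Moore's classification of Montesinos knots with L-space surgeries \cite{BM}, which extends \cite{LM} and rests on Hirasawa and Murasugi's classification of fibered Montesinos knots \cite{HM}. The second is again Mattman's calculation of the Culler--Shalen seminorms of $P(-2,3,q)$ \cite{Mat1}. It needs the boundary slopes and the Seifert surgeries of these knots, and a local study of their character varieties.

We use none of these results. The only fact about surgery on Montesinos knots that we quote is Wu's theorem on length at least four \cite{Wu}. Our other tools are general theorems, some of them deep, and we state them where they are needed.

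Several ideas come from earlier work. Testing a knot for fiberedness, tightness and the shape of its Alexander polynomial is the strategy of \cite{BM}, and the two families of that paper reappear below. Our surfaces are of the kind studied in \cite{GabaiArb,HM}, normalized so that the fibered knots need not be classified. For the relation of pretzel knots to star-shaped trees and to Thurston's construction, see Hironaka \cite{Hir} and Leininger \cite{Lei}. The degeneracy slope in Claim~\ref{degeneracy} is known \cite[Proposition 1.9]{Zhao}, and so is the use of such slopes against finite surgeries; see \cite[Lemma 3.4]{SS}. Spherical manifolds are compared with trefoil surgeries in \cite{LN,Gu}, and the Casson--Walker invariant is applied to finite surgeries in \cite{NZ}. Kadokami and Yamada \cite{KY} applied Reidemeister torsion to lens space surgeries on pretzel knots. What we add is that, near the degeneracy slope, these classical invariants settle every case by hand.

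The argument consists of two propositions. Proposition~\ref{knot} in Section~\ref{sec2} finds the knot, and Proposition~\ref{slope} in Section~\ref{sec3} finds the slope. Section~\ref{sec4} combines them.

\section{Finite surgeries and plumbed Seifert surfaces}\label{sec2}

The aim of this section is the following.

\begin{proposition}\label{knot}
Let $K$ be a hyperbolic Montesinos knot with a finite surgery of positive slope. Then $K=P(-2,3,q)$ for an odd $q\ge7$. It is fibered, and its fiber is a plumbing of positive Hopf bands along the star-shaped tree whose three arms have $1$, $2$ and $q-1$ vertices. Its Alexander polynomial satisfies
\begin{equation}\label{alex}
(1+t)\Delta_K(t)=1-t^2+t^3+t^{q+1}-t^{q+2}+t^{q+4}.
\end{equation}
\end{proposition}

\begin{proof}
The surgered manifold is spherical by Perelman's work \cite{MT}, so it is an L-space \cite[Proposition 2.3]{OS1}. A knot with a positive L-space surgery has the following properties.
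\begin{itemize}
\item[(L1)] The non-zero coefficients of $\Delta_K$ are $\pm1$ and alternate in sign (\cite[Corollary 1.3]{OS1}; see \cite{OS2} for non-integral slopes).
\item[(L2)] $K$ is fibered \cite[Corollary 1.3]{Ni}. Hence any Seifert surface of minimal genus is the fiber.
\item[(L3)] A non-separating simple closed curve on the fiber that is unknotted in $S^3$ has negative self-linking number for the Seifert form.
\end{itemize}
For (L3), the fibration supports the tight contact structure \cite[Corollary 1.4 and Proposition 2.1]{Hed}. The curve can be made Legendrian on a page, and Bennequin's inequality applies.

We also use the following theorems of Gabai \cite{GabaiSum}. For a link, minimal genus means maximal Euler characteristic.
\begin{itemize}
\item[(G)] A plumbing of two Seifert surfaces of minimal genus has minimal genus. If a plumbing is a fiber, then so are both summands.
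\end{itemize}
The core of an unknotted annulus with $2k$ half twists has self-linking number $k$. The case $k=-1$ is the positive Hopf band.

\begin{claim}\label{triangular}
Suppose that a Seifert surface $S$ of $K$ has a triangular Seifert matrix with non-zero diagonal entries, in a basis of unknotted curves. Then $S$ is the fiber and every diagonal entry is $-1$.
\end{claim}

\begin{proof}
The matrix is non-singular, so $\deg\Delta_K=b_1(S)$ and $S$ has minimal genus. It is the fiber by (L2). The product of the diagonal entries is $\pm1$ by (L1), and each is negative by (L3).
\end{proof}

Write
\[
[x_1,\dots,x_m]=x_1-1/(x_2-\cdots-1/x_m).
\]
A rational number of absolute value greater than one, whose numerator or denominator is even, has such an expansion with all $x_j$ even and non-zero. One finds it by taking the nearest even integer at each step.

A Montesinos knot of length at most two is two-bridge, so it bounds a linear plumbing of twisted annuli. Claim~\ref{triangular} would make all of them positive Hopf bands, and $K$ a torus knot. If the length is at least four, every non-trivial surgery is Haken \cite[Theorem 3.6]{Wu} and so is not finite. Thus $K=M(e;r_1,r_2,r_3)$.

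Since $K$ is a knot, at most one $\alpha_i$ is even. Call $K$ \textit{even} if there is one, and \textit{odd} otherwise. We may change each $r_i$ by an integer at the expense of $e$, and we normalize as follows.
\begin{itemize}
\item If $K$ is even, arrange that $|r_i|<1$ and that $\alpha_i\beta_i$ is even. The fraction with even denominator has two such representatives, and we take the one that makes $e$ even. Let $c_i\ne0$ be the even integer nearest to $1/r_i$.
\item If $K$ is odd, arrange that $|r_i|<1/2$. Let $c_i$ be the odd integer nearest to $1/r_i$. Then $|c_i|\ge3$.
\end{itemize}
In both cases $c_i-1/r_i=(c_i\beta_i-\alpha_i)/\beta_i$ has absolute value less than one, and its numerator and denominator have opposite parity. Therefore
\[
1/r_i=[c_i,x_{i1},\dots,x_{im_i}],\qquad m_i\ge0,\quad x_{ij}\in2\Z\setminus\{0\}.
\]

The link $M(e;1/c_1,1/c_2,1/c_3)$ bounds the following orientable surface $F$. If $K$ is even and $e\ne0$, take a horizontal annulus with $-e$ half twists and plumb across it three annuli with $c_1,c_2,c_3$ half twists. In all other cases take the pretzel surface. It consists of two disks joined by three bands with $c_1,c_2,c_3$ half twists, and by $|e|$ bands with one half twist of the sign of $e$.

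Across the band with $c_i$ half twists, plumb a linear chain of unknotted annuli with $x_{i1},\dots,x_{im_i}$ half twists. This is the usual plumbing description of a rational tangle (see \cite{GabaiArb}), and it replaces the tangle $1/c_i$ by $r_i$. We obtain a Seifert surface $S$ of $K$.

\begin{claim}\label{nonzero}
We have $e\ne0$.
\end{claim}

\begin{proof}
Suppose that $e=0$, so that $\chi(F)=-1$. If $K$ is odd, then $\partial F$ is a knot whose double branched cover is Seifert fibered with three exceptional fibers. Hence $\partial F$ is neither trivial nor two-bridge. If $K$ is even, put $k_i=c_i/2$. The three components of $\partial F$ have pairwise linking numbers $\pm k_i\ne0$, so no Seifert surface of $\partial F$ has a disk component.

In either case $F$ has minimal genus, as does each twisted annulus. By (G) and (L2), $S$ is the fiber of $K$. By (G) again, $F$ is a fiber. This excludes the odd case, because the fibered knots of genus one are the trefoils and the figure-eight knot \cite{BuZ}, all of which are two-bridge.

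In the even case, $\pi_1(S^3\setminus F)=\langle y_1,y_2,y_3\mid y_1y_2y_3\rangle$, where $y_i$ encircles the $i$th band. Let $\gamma_{ij}\subset F$ be the curve through the $i$th and $j$th bands. It belongs to a basis of $\pi_1(F)$. Since $F$ is a fiber, its push-off $y_i^{k_i}y_j^{-k_j}$ belongs to a basis of the free group $\langle y_i,y_j\rangle$. The quotient by this element is therefore cyclic. It maps onto $\Z/k_i*\Z/k_j$, so $|k_i|=1$ or $|k_j|=1$. As this holds for each pair, we may assume $|k_1|=|k_2|=1$.

The curve $\gamma_{ij}$ is unknotted and non-separating on $S$, with self-linking number $k_i+k_j$. Thus (L3) gives $k_1=k_2=-1$ and $k_3\le-1$. The Seifert matrix of $F$ then has determinant
\[
k_1k_2+k_2k_3+k_3k_1=1-2k_3\ge3,
\]
whereas that of a fiber is $\pm1$.
\end{proof}

\begin{claim}\label{even}
The knot $K$ is even.
\end{claim}

\begin{proof}
Suppose that $K$ is odd, and let $\sigma=\pm1$ be the sign of $e$. Fix one of the $|e|$ bands of $F$ with a single half twist. For each other band of $F$, take the curve through it and the fixed band, and orient these curves alike along the fixed band. In this basis the Seifert matrix of $F$ is triangular, and all entries on one side of the diagonal equal $\sigma$. The diagonal consists of the three numbers $(c_i+\sigma)/2\ne0$ and $|e|-1$ copies of $\sigma$.

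Each annulus in a chain adds a diagonal entry $x_{ij}/2$ and a single off-diagonal entry $\pm1$, so Claim~\ref{triangular} applies to $S$. From $c_i+\sigma=-2$ and $|c_i|\ge3$ we get $\sigma=1$, and then $e=1$.

After orienting the cores of the annuli suitably, we can write the Seifert matrix of $S$ as $N-I$, where $N$ is strictly triangular with entries $0$ and $1$. The graph of $N$ is a triangle with a path, possibly empty, attached at each vertex. It has $m=b_1(S)$ vertices and $m$ edges. The number $\tr(N^kN^T)$ counts the directed paths of length $k$ whose ends are joined by an edge. It is $m$ for $k=1$, it is $1$ for $k=2$, and it vanishes otherwise. Hence
\[
\tr\bigl((I-N)^{-1}(I-N^T)\bigr)=m-m-1=-1,
\]
and $\Delta_K(t)=\det\bigl((I-N)-t(I-N^T)\bigr)=1+t+\cdots$. This contradicts (L1).
\end{proof}

By Claims~\ref{nonzero} and \ref{even}, $S$ is a plumbing of twisted annuli along a star-shaped tree. By Claim~\ref{triangular}, it is the fiber and all the annuli are positive Hopf bands. Thus $e=2$ and $1/r_i=[-2,\dots,-2]$. The $i$th arm has $\alpha_i-1$ vertices, $r_i=-1+1/\alpha_i$, and $K=P(-1,\alpha_1,\alpha_2,\alpha_3)$.

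Put $z=-t$. A chain of $k-1$ positive Hopf bands has Alexander polynomial $p_k=(1-z^k)/(1-z)$. Expanding the determinant at the central vertex gives
\[
\Delta_K(-z)=(1+z)\prod_i p_{\alpha_i}-z\sum_i p_{\alpha_i-1}\prod_{j\ne i}p_{\alpha_j}
=\frac{1-2z+zE_1-E_2+(2-z)E_3}{(1-z)^3},
\]
where $E_1,E_2,E_3$ are the elementary symmetric functions of $z^{\alpha_1},z^{\alpha_2},z^{\alpha_3}$. Let $n_k$ be the number of the $\alpha_i$ equal to $k$. Since $n_2\le1$, both $E_2$ and $E_3$ are divisible by $z^5$, and
\[
\Delta_K(-z)=1+z+(n_2-2)z^3+(3n_2+n_3-5)z^4+\cdots.
\]
Now (L1) forces $n_2=1$ and $n_3\ge1$. So $K=P(-1,2,3,q)=P(-2,3,q)$ with $q\ge3$ odd, and the formula above reduces to \eqref{alex}. The values $q=3,5$ give the $(3,4)$- and $(3,5)$-torus knots, so $q\ge7$.
\end{proof}

\section{Calculation of the surgery slopes}\label{sec3}

We now read off the slope from the fiber and from \eqref{alex}.

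\begin{proposition}\label{slope}
Let $K=P(-2,3,q)$ be as in Proposition~\ref{knot}. Suppose that $Y=K(a/b)$ has finite fundamental group, where $a,b>0$ are coprime. If the group is cyclic, then $(q,a/b)$ is $(7,18)$ or $(7,19)$. Otherwise $(q,a/b)$ is $(7,17)$, $(9,22)$ or $(9,23)$.
\end{proposition}

\begin{proof}
Put $d=2q+4$. There are four steps.

\begin{claim}\label{degeneracy}
We have $|a-db|\le1$.
\end{claim}

\begin{proof}
The monodromy of $K$ is a product of positive Dehn twists, one along the core of each Hopf band \cite{Sta}. Since the cores intersect in the pattern of a tree, all orders of the factors give conjugate products. Two-coloring the tree, we may take the monodromy to be a product of two multitwists.

Cap off the fiber with a disk and apply Thurston's construction \cite[Section 6]{Thu}. It gives a flat structure, with one rectangle for each of the $q+2$ intersection points of the cores, in which the monodromy is affine. The derivative has trace $\pm(2-\nu^2)$, where $\nu$ is the spectral radius of the tree. The tree properly contains $\widetilde E_8$, so $\nu>2$ and the monodromy is pseudo-Anosov.

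As $K$ is connected, the complement of the cores is a single disk. All corners of the rectangles therefore meet at one point, the puncture, with total angle $2\pi(q+2)$. Hence the stable foliation has $d$ prongs there.

Suspending these prongs gives a multicurve $\delta$ on the boundary of the knot exterior, the \textit{degeneracy locus}. It meets the boundary of the fiber coherently in $d$ points, so $\delta=d\mu+k\lambda$ for some integer $k$. By Gabai and Oertel \cite[Theorems 5.3 and 6.1]{GO}, a filling whose slope has intersection number at least two with $\delta$ has universal cover $\mathbb R^3$. The filling $S^3$ thus gives $|k|\le1$, and the filling $Y$ gives $|ka-db|\le1$. Since $a,b>0$, we must have $k=1$.
\end{proof}

Consequently either $a/b=d\equiv2\pmod4$, or $a=db+\varepsilon$ is odd, with $\varepsilon=\pm1$. In particular $a\ge17$ and $4\nmid a$.

The spherical manifold $Y$ is a lens space if its group is cyclic. Otherwise it is Seifert fibered over $S^2(2,2,k)$ with $k\ge2$, or over $S^2(2,3,k)$ with $k\in\{3,4,5\}$; see \cite{Sco}. Over $S^2(2,2,k)$ the first homology has order divisible by $4$, so this case does not occur. Over $S^2(2,3,k)$, removing a fiber of order $k$ leaves a trefoil exterior. Writing $T$ for the right-handed trefoil, we then have
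\begin{equation}\label{trefoil}
Y=\pm T(a/h),\qquad |a-6h|=k.
\end{equation}

\begin{claim}\label{covers}
The case $k=3$ does not occur. If $k=4$, then $(q,a/b)=(9,22)$. If $Y$ is a lens space and $a$ is even, then $(q,a/b)=(7,18)$.
\end{claim}

\begin{proof}
Let $J$ be any knot and let $m$ divide $a$. The $m$-fold cyclic cover of $J(a/b)$ is a surgery, with numerator $a/m$, on the lift of $J$ to its $m$-fold branched cover. By Fox's formula its first homology has order $(a/m)\prod_{\zeta^m=1}|\Delta_J(\zeta)|$. So the surgered manifold determines $|\Delta_J(-1)|$ if $2\mid a$, and it determines $|\Delta_J(\omega)|$ if $3\mid a$, where $\omega=e^{2\pi i/3}$.

For the trefoil these two numbers are $3$ and $2$. For $K$, equation \eqref{alex} gives $|\Delta_K(-1)|=q-6$, and $|\Delta_K(\omega)|=4,1,5$ according as $q\equiv0,1,2\pmod3$.

If $k=3$, then $3\mid a$, and these values disagree. If $k=4$, then $a$ is even, so $q-6=3$ and $a/b=d=22$. A lens space is a surgery on the unknot, so in the last case $q-6=1$ and $a/b=d=18$.
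\end{proof}

\begin{claim}\label{icosahedral}
If $k=5$, then $(q,a/b)$ is $(7,17)$ or $(9,23)$.
\end{claim}

\begin{proof}
The Casson--Walker invariant \cite{Wal} changes sign with the orientation. A fixed multiple of its product with $|H_1|$ is given on positive surgeries by
\[
\Lambda(J(a/b))=12a\,s(b,a)-12b\,\Delta_J''(1).
\]
In this formula $\Delta_J$ is symmetrized with $\Delta_J(1)=1$, and $s$ is the Dedekind sum. Recall that $s(x,y)$ is odd and $y$-periodic in $x$, and that for coprime $x,y>0$,
\[
12s(x,y)+12s(y,x)=\frac xy+\frac yx+\frac1{xy}-3.
\]

Here $a$ is odd, so $a=db+\varepsilon$, and $b\le2$ by \cite[Theorem 1.1]{BZ}. Equation \eqref{alex} gives $12\Delta_K''(1)=3d^2/4+45$. Also $12a\,s(1,a)=(a-1)(a-2)$ and $12a\,s(2,a)=(a-1)(a-5)/2$. Substituting $d=(a-\varepsilon)/b$, we find
\[
\Lambda(Y)=\frac{a^2-Ba-176b^2+1}{4b},\qquad B=12b-6\varepsilon\le30.
\]

In \eqref{trefoil}, write $a=6h+5\eta$ with $\eta=\pm1$, so that $h>0$. Reciprocity for the pairs $(h,a)$ and $(5,h)$ gives
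\[
12s(h,a)=3+3\eta+\frac ha-\frac{\eta h}5-\frac{6\eta}{5a}+12\eta\,s(h,5).
\]
Since $\Delta_T''(1)=2$, it follows that
\[
\Lambda(T(a/h))=-\eta\,\frac{a^2-Ca-539}{30},\qquad C=90-20\eta+360\,s(h,5).
\]
As $s(h,5)\in\{0,\pm1/5\}$, the number $C$ is an integer with $-2\le C\le182$. Comparing the two values, we obtain
\begin{equation}\label{CW}
15(a^2-Ba-176b^2+1)=\pm2b\,(a^2-Ca-539).
\end{equation}

If $a\ge80$, the left side is at least $15a(a-39)$. The right side is then at most $4a\max(a+2,189-a)$, which is smaller. Thus $17\le a<80$. Reducing \eqref{CW} modulo $a$ shows that $a$ divides $15(176b^2-1)\mp1078b$. These numbers are
\[
\begin{array}{lll}
b=1:&1547=7\cdot13\cdot17,&3703=7\cdot23^2,\\
b=2:&8389\ \text{(a prime)},&12701=13\cdot977.
\end{array}
\]
Hence $b=1$ and $a$ is $17$ or $23$. Since $a=2q+4\pm1$ with $q$ odd, $q$ is $7$ or $9$ respectively.
\end{proof}

\begin{claim}\label{lens}
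If $Y$ is a lens space and $a$ is odd, then $(q,a/b)=(7,19)$.
\end{claim}

\begin{proof}
We have $b=1$ by \cite{CGLS}, so $a$ is $2q+3$ or $2q+5$. Consider the character of $H_1(Y)$ that sends $\mu$ to an $a$th root of unity $\zeta\ne1$. Its Reidemeister torsion is $\Delta_K(\zeta)/(1-\zeta)^2$. For a lens space, the torsion is $1/((1-\zeta^u)(1-\zeta^v))$ with fixed $u,v$ prime to $a$. The two agree up to a factor $\pm\zeta^l$, whose sign and exponent do not depend on $\zeta$; see \cite{Tur}. We may take $0<u,v<a/2$.

Put $f=(1+t+\dots+t^{u-1})\Delta_K(t)$. In the ring $R=\Z[t]/(t^a-1)$ we have
\[
(1-t^v)f=\pm t^l(1-t),
\]
because this holds at every $a$th root of unity. Read the coefficients of $f\in R$ around $\Z/a$ in steps of $v$. They rise by one once and fall by one once, at two adjacent residues, and are otherwise constant. Their sum is $f(1)=u$, and $0<u<a$. Therefore, for some $j$,
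\begin{equation}\label{progression}
f=t^j(1+t^v+\dots+t^{(u-1)v})\ \text{ in }R,\qquad uv\equiv\pm1\pmod a.
\end{equation}

The polynomial $f$ has degree $q+2+u\le a$, with equality only if $a=2q+3$ and $u=q+1$. In that case its first and last coefficients would add up to $2$ in $R$, contrary to \eqref{progression}. So this case is excluded, $\deg f<a$, and the coefficients of $f$ are non-negative. By \eqref{alex},
\[
f=(1-t^u)\sum_{i\in A}t^i,\qquad A=\{0\}\cup\{3,5,\dots,q\}\cup\{q+1\}\cup\{i\mid i\ge q+3\}.
\]
It follows that $A+u\subset A$. In particular $u$ and $u+3$ lie in $A$. Since $u\le q+2$, this leaves $u\in\{q-2,q,q+1\}$. The same conclusions hold for $v$. Put $U=a-2u$ and $V=a-2v$.

Suppose first that $u,v\in\{q,q+1\}$. By \eqref{progression}, $UV\equiv\pm4\pmod a$. If $a=2q+3$, then $U=V=3$ and $a$ divides $5$ or $13$, which is impossible. If $a=2q+5$, then $U,V\in\{3,5\}$ and $a$ divides one of $5,13,11,19,21,29$. Here $a\ge17$ and $a\equiv3\pmod4$, so $a=19$ and $q=7$.

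Otherwise we may assume $u=q-2$, so that $U\ge7$. As $Uv\equiv\mp2\pmod a$, multiplication by $t^2$ slides the progression in \eqref{progression} by $U$ steps. Since $a=2u+U$, the element $(1-t^2)f\in R$ has exactly $2\min(u,U)$ terms. But it equals $(1-t^u)(1+t)\Delta_K(t)$, which has at most twelve terms by \eqref{alex}. Hence $u\le6$, which means that $q=7$, $u=5$ and $a\in\{17,19\}$.

If $a=17$, then $v=7$ and $f=1+t^3+t^7+t^{11}+t^{14}$. Neither $3+7$ nor $14+7$ is an exponent of $f$ modulo $17$, whereas the progression in \eqref{progression} has only one last term. So $a=19$.
\end{proof}

Claims~\ref{covers}, \ref{icosahedral} and \ref{lens} cover all cases, and Proposition~\ref{slope} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $K(0)$ has infinite first homology. It is irreducible by Gabai \cite{GabaiIII}, so its fundamental group is not $\Z$ either. Thus $r\ne0$. Then $H_1(K(r))$ is finite, so $\pi_1(K(r))$ is finite under either hypothesis. After mirroring we may assume $r>0$. Proposition~\ref{knot} shows that $K=P(-2,3,q)$ with $q\ge7$ odd, and Proposition~\ref{slope} gives the two lists.
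\end{proof}

\begin{remark}
The existence of the five surgeries \cite{FS,BH} was not used, and it gives a check on the constants in \eqref{CW}. For $a=17$ we have $(B,C)=(18,70)$, and both sides have absolute value $2880$. For $a=23$ we have $(B,C)=(6,70)$, and both sides have absolute value $3240$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} K. L. Baker and A. H. Moore, \textit{Montesinos knots, Hopf plumbings, and L-space surgeries}, J. Math. Soc. Japan \textbf{70} (2018).

\bibitem{BH} S. A. Bleiler and C. D. Hodgson, \textit{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996).

\bibitem{BZ} S. Boyer and X. Zhang, \textit{Finite Dehn surgery on knots}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{BuZ} G. Burde and H. Zieschang, \textit{Knots}, de Gruyter, 1985.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

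\bibitem{Delman} C. Delman, \textit{Constructing essential laminations which survive all Dehn surgeries}, preprint.

\bibitem{FS} R. Fintushel and R. J. Stern, \textit{Constructing lens spaces by surgery on knots}, Math. Z. \textbf{175} (1980).

\bibitem{GabaiSum} D. Gabai, \textit{The Murasugi sum is a natural geometric operation}, Contemp. Math. \textbf{20} (1983).

\bibitem{GabaiArb} D. Gabai, \textit{Genera of the arborescent links}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\bibitem{GabaiIII} D. Gabai, \textit{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987).

\bibitem{GO} D. Gabai and U. Oertel, \textit{Essential laminations in $3$-manifolds}, Ann. of Math. \textbf{130} (1989).

\bibitem{Gu} L. Gu, \textit{Integral finite surgeries on knots in $S^3$}, arXiv:1401.6708.

\bibitem{Hed} M. Hedden, \textit{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010).

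\bibitem{HM} M. Hirasawa and K. Murasugi, \textit{Genera and fibredness of Montesinos knots}, Pacific J. Math. \textbf{225} (2006).

\bibitem{Hir} E. Hironaka, \textit{Chord diagrams and Coxeter links}, J. London Math. Soc. \textbf{69} (2004).

\bibitem{IJ} K. Ichihara and I. D. Jong, \textit{Cyclic and finite surgeries on Montesinos knots}, Algebr. Geom. Topol. \textbf{9} (2009); arXiv:0807.0905.

\bibitem{KY} T. Kadokami and Y. Yamada, \textit{Reidemeister torsion and lens surgeries on $(-2,m,n)$-pretzel knots}, Kobe J. Math. \textbf{23} (2006).

\bibitem{Lei} C. J. Leininger, \textit{On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. \textbf{8} (2004).

\bibitem{LN} E. Li and Y. Ni, \textit{Half-integral finite surgeries on knots in $S^3$}, arXiv:1310.1346.

\bibitem{LM} T. Lidman and A. H. Moore, \textit{Pretzel knots with L-space surgeries}, Michigan Math. J. \textbf{65} (2016).

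\bibitem{Mat1} T. W. Mattman, \textit{The Culler--Shalen seminorms of the $(-2,3,n)$ pretzel knot}, J. Knot Theory Ramifications \textbf{11} (2002).

\bibitem{Mat2} T. W. Mattman, \textit{Cyclic and finite surgeries on pretzel knots}, J. Knot Theory Ramifications \textbf{11} (2002).

\bibitem{MT} J. Morgan and G. Tian, \textit{Ricci flow and the Poincar\'e conjecture}, Amer. Math. Soc., 2007.

\bibitem{Ni} Y. Ni, \textit{Knot Floer homology detects fibred knots}, Invent. Math. \textbf{170} (2007).

\bibitem{NZ} Y. Ni and X. Zhang, \textit{Finite Dehn surgeries on knots in $S^3$}, arXiv:1607.05685.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \textit{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \textit{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{SS} M. Schmalian and S. Sivek, \textit{Lens space surgeries on knots of small genus}, arXiv:2609.39260.

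\bibitem{Sco} P. Scott, \textit{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983).

\bibitem{Sta} J. R. Stallings, \textit{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978).

\bibitem{Thu} W. P. Thurston, \textit{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988).

\bibitem{Tur} V. Turaev, \textit{Torsions of $3$-dimensional manifolds}, Birkh\"auser, 2002.

\bibitem{Wal} K. Walker, \textit{An extension of Casson's invariant}, Ann. of Math. Studies \textbf{126}, Princeton Univ. Press, 1992.

\bibitem{Wu} Y.-Q. Wu, \textit{Dehn surgery on arborescent knots}, J. Differential Geom. \textbf{43} (1996).

\bibitem{Zhao} B. Zhao, \textit{Co-orientable taut foliations in Dehn fillings of pseudo-Anosov mapping tori with co-orientation-reversing monodromy}, arXiv:2310.01368.

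\end{thebibliography}

\end{document}
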